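\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\CF}{\mathcal F}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\val}{val}

\title{Optimal Depth Reduction for Symmetric Algebraic Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 We prove that algebraic circuits can be reduced to depth three without losing any of their symmetries.
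 Let $\Gamma$ be an arbitrary group of permutations of the variables, and suppose a polynomial of degree $d$ has a $\Gamma$-symmetric circuit of size $s$ and orbit size $t$.
 In characteristic zero, it then has a $\Gamma$-symmetric circuit of depth three, size $(sd)^{O(\sqrt d)}$ and orbit size $t^{O(\sqrt d)}$.
 At any fixed depth $\Delta\geq 3$, the exponent becomes $O(d^{1/(\Delta-1)})$.
 Over every infinite field, we reach depth four with exponent $O(\sqrt d)$.

 For the row and column permutations of an $n\times n$ matrix, we determine the cost of depth reduction up to a constant factor in the exponent.
 For $k\leq d\leq\sqrt n$, orbit size $n^k$ turns into $n^{\Theta(\sqrt{kd})}$ at depth three and into $n^{\Theta(k^{2/3}d^{1/3})}$ at depth four.
 This answers a question of Dawar, Dwivedi, Pago and Seppelt [arXiv 2026].
\end{abstract}

\section{Introduction}

An algebraic circuit is \emph{symmetric} under a group $\Gamma$ of permutations of its variables if every element of $\Gamma$ extends to an automorphism of the circuit.
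Dawar and Wilsenach \cite{DW} showed that this restriction separates the determinant from the permanent.
If $\Gamma$ permutes the rows and columns of an $n \times n$ matrix simultaneously and the field has characteristic zero, then the determinant has symmetric circuits of polynomial size, whereas the permanent has none of size $2^{o(n)}$.
Their lower bound already applies to the \emph{orbit size}, that is, the number of gates in a largest orbit.

Much of the later work concerns \emph{matrix-symmetric} circuits, where rows and columns are permuted independently.
Here, polynomial orbit size captures the linear combinations of homomorphism polynomials of patterns of bounded tree-width \cite{DPS}, and the symmetric versions of formulas, skew circuits and circuits are provably different \cite{DwPS}.

This paper is about the depth of symmetric circuits.
Without symmetry, a circuit of size $s$ for a polynomial of degree $d$ can be brought to depth $O(\log d)$ at polynomial cost \cite{VSBR}.
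At size $(sd)^{O(\sqrt d)}$, it can be brought to depth four \cite{AV,Koiran,Tavenas} and, in characteristic zero, even to depth three \cite{GKKS,Tavenas}.
These ``chasm'' theorems are the reason why strong lower bounds for very shallow circuits imply lower bounds for all circuits.

Dawar, Dwivedi, Pago and Seppelt \cite{DDPS} recently obtained a reduction to logarithmic depth for matrix-symmetric circuits of polynomial orbit size and degree.
They also gave a graph-theoretic characterization of a parameter called support depth, which agrees with depth up to a factor of two at polynomial orbit size, and derived lower bounds of the form $n^{\Omega(\log n)}$ at constant depth.
They ask whether symmetric circuits can be reduced to depth three or four, and at what cost in orbit size \cite[Section~1.3]{DDPS}.
We answer both parts of this question.
The reduction exists for every group, and it controls the total size along with the orbit size.
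As usual for circuits of small depth, sum gates compute arbitrary linear combinations.

\begin{theorem}
 \label{thm:main}
 Fix $\Delta\geq3$.
 Let $f$ be a polynomial of degree $d \geq 1$ over a field of characteristic zero that has a $\Gamma$-symmetric circuit of size $s \geq 2$ and orbit size $t$.
 Then $f$ has a $\Gamma$-symmetric circuit of depth at most $\Delta$, size $(sd)^{O(d^{1/(\Delta-1)})}$ and orbit size $t^{O(d^{1/(\Delta-1)})}$.
 The hidden constants depend only on $\Delta$.
\end{theorem}

In particular, the separation of \cite{DW} is already visible at depth three.

\begin{corollary}
 In characteristic zero, the $n\times n$ determinant has circuits of depth three and size $n^{O(\sqrt n)}$ that are symmetric under simultaneous row and column permutations.
\end{corollary}

The classical reductions begin by splitting products into binary products, which requires an order on the factors.
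In characteristic zero, Newton's identities provide a symmetric substitute, and averaging over $\Gamma$ removes other arbitrary choices.
Neither tool is available in positive characteristic.
We therefore use a version of the expansion from \cite{VSBR,Tavenas} that works with products of any fan-in and makes no choices at all.
It gives the following result.

\begin{theorem}
 \label{thm:four}
 Let $f$ be a polynomial of degree $d \geq 1$ over an infinite field that has a $\Gamma$-symmetric circuit of size $s \geq 2$ and orbit size $t$.
 Then $f$ has a $\Gamma$-symmetric circuit of depth four, size $(sd)^{O(\sqrt d)}$ and orbit size $t^{O(\sqrt d)}$.
\end{theorem}

To pass from this expansion to Theorem~\ref{thm:main}, we follow Gupta, Kamath, Kayal and Saptharishi \cite{GKKS} and merge two layers of products into one by way of powers of affine forms.
Their argument uses the duality trick of Saxena \cite{Saxena} and factors univariate polynomials over an extension field.
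We instead read off power sums from the products $\prod(1+z\ell)$, in the spirit of Ben-Or's interpolation (see \cite{SW}).
This treats all affine forms alike and stays in the ground field.

Our last theorem determines the cost for matrix-symmetric circuits.

\begin{theorem}
 \label{thm:matrix}
 There are absolute constants $k_0$ and $\delta>0$ such that the following holds in characteristic zero for all integers $\Delta\geq3$ and $d\geq k\geq k_0$.
 Let $\rho\coloneqq k\cdot(d/k)^{1/(\Delta-1)}$.
 \begin{enumerate}
  \item Every polynomial of degree at most $d$ with a matrix-symmetric circuit of orbit size at most $n^k$ has one of depth at most $\Delta$ and orbit size $n^{O_\Delta(\rho)}$.
  \item For every $n\geq d^2$, there is a polynomial of degree at most $d$ with a matrix-symmetric circuit of size at most $n^k$, all of whose matrix-symmetric circuits of depth at most $\Delta$ have orbit size at least $n^{\delta\rho}$.
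 \end{enumerate}
\end{theorem}

Setting $k=k_0$ shows that the exponent $d^{1/(\Delta-1)}$ in Theorem~\ref{thm:main} is optimal, both for size and for orbit size.

The lower bound uses the method of supports and bijective games \cite{Hella,AD,DW}, applied to the construction of Cai, F\"urer and Immerman \cite{CFI}.
F\"urer \cite{Furer} used long grids as base graphs to force many rounds in such games.
In order to get the right dependence on both $k$ and $d$, we stack expanders along a path, as in the layered expanders of Grohe, Lichter and Neuen \cite{GLN}.

\paragraph{Structure of the Paper.}
Section~\ref{sec:prelim} fixes the circuit model.
Section~\ref{sec:four} develops the expansion and proves Theorem~\ref{thm:four}.
Theorem~\ref{thm:main} and the first part of Theorem~\ref{thm:matrix} follow in Section~\ref{sec:three}, and the second part in Section~\ref{sec:lower}.

\section{Preliminaries}
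\label{sec:prelim}

We write $[n]\coloneqq\{1,\dots,n\}$ and $[m,n]\coloneqq\{m,\dots,n\}$.
Throughout, $\KK$ is a field, $X$ is a finite set of variables, and $\Gamma$ is a subgroup of $\Sym(X)$.
It acts on $\KK[X]$ by renaming variables.
The homogeneous component of degree $j$ of a polynomial $p$ is $p^{(j)}$, and $p^{\leq b}\coloneqq p^{(0)}+\dots+p^{(b)}$.

\paragraph{Group Actions.}
A \emph{$\Gamma$-set} is a finite set $I$ with an action of $\Gamma$.
We write $\orb(I)$ for the length of a longest orbit.
This number does not increase when passing to an invariant subset or an equivariant image, and $\orb(I\times J)\leq\orb(I)\orb(J)$.
For a disjoint union, it is the maximum over the parts.
Integers and field elements always carry the trivial action.
A family $(p_i)_{i\in I}$ of polynomials is \emph{equivariant} if $\gamma p_i=p_{\gamma i}$ for all $\gamma\in\Gamma$ and $i \in I$.

\begin{lemma}
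 \label{la:average}
 Let $\KK$ have characteristic zero.
 Let $(p_j)_{j\in J}$ and $(y_i)_{i\in I}$ be equivariant families such that every $p_j$ is in the span of the $y_i$.
 Then $p_j=\sum_i c_{j,i}y_i$ for coefficients satisfying $c_{\gamma j,\gamma i}=c_{j,i}$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
 Take any coefficients $c'_{j,i}$ with $p_j=\sum_i c'_{j,i}y_i$.
 For every $\gamma\in\Gamma$ we have $p_j=\gamma^{-1}p_{\gamma j}=\sum_i c'_{\gamma j,\gamma i}y_i$.
 Now average over $\gamma$.
\end{proof}

\paragraph{Circuits.}
A \emph{circuit} is a directed acyclic multigraph of \emph{gates} and \emph{wires}.
Its input gates carry pairwise distinct labels from $X\cup\KK$.
Every other gate is a product gate or a sum gate of arbitrary fan-in, and the wires into a sum gate carry coefficients from $\KK$.
We use the same letter for a gate and its polynomial.
If $e$ is a wire into $g$, then $g_e$ denotes its source.
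The \emph{size} counts gates and wires.
The \emph{depth} of a gate is the length of a longest path ending in it, and the depth of the circuit is that of its output gate.

A circuit is \emph{$\Gamma$-symmetric} if $\Gamma$ acts on it by automorphisms that extend the action on $X$, fix the constants and the output gate, and preserve gate types and coefficients.
Some auxiliary circuits below have no designated output.
The \emph{orbit size} is $\orb(G)$, where $G$ is the set of gates.
We number parallel wires with equal coefficients and let $\Gamma$ preserve these numbers.
So orbit size $t$ implies that all orbits of wires have length at most $t^2$.

The usual definition only demands that each $\gamma\in\Gamma$ extends to some automorphism.
This makes no difference.
Merging, from the inputs upwards, gates of the same type with the same multiset of weighted predecessors makes the extension unique, and hence yields an action.
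It does not increase size, depth or orbit size.

A circuit on $X=\{x_{rc}\mid r,c\in[n]\}$ is \emph{matrix-symmetric} if it is symmetric under $\Sym_n\times\Sym_n$ acting on rows and columns.

\section{Reduction to Depth Four}
\label{sec:four}

In this section $\KK$ may have any characteristic.
Fix a $\Gamma$-symmetric circuit of size $s$ and orbit size $t$, as well as integers $d\geq b\geq1$.
We write every homogeneous component of degree at most $d$ of a gate as a sum of products with $O(d/b)$ simple factors.
The gates themselves may have any degree.

Let $U$ be the $\Gamma$-set of all pairs $u=(g,j)$, where $g$ is a gate and $j\in[b+1,d]$.
We set $p_u\coloneqq g^{(j)}$, and define the \emph{level} of $u$, and of $j$, as
\[\lev(u)\coloneqq\lev(j)\coloneqq\lfloor (j-1)/b\rfloor\geq1.\]
If $g$ is an input gate, then $p_u=0$.
If $g$ is a sum gate with coefficients $c_e$, then
\begin{equation}
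 \label{eq:sum}
 p_u=\sum_e c_e\,p_{(g_e,j)}.
\end{equation}
Now let $g$ be a product gate.
A \emph{choice} at $u$ is a partial map $\alpha$ from the wires into $g$ to $[b+1,j]$ such that $\|\alpha\|\coloneqq\sum_{e\in\dom\alpha}\alpha(e)$ is at most $j$.
Let
\[R_{u,\alpha}\coloneqq\Big(\prod_{e\notin\dom\alpha}g_e^{\leq b}\Big)^{(j-\|\alpha\|)}.\]
Multiply out $\prod_e\sum_i g_e^{(i)}$, and group the terms of degree $j$ by their factors of degree greater than $b$.
This gives
\begin{equation}
 \label{eq:product}
 p_u=\sum_\alpha R_{u,\alpha}\prod_{e\in\dom\alpha}p_{(g_e,\alpha(e))}.
\end{equation}

A choice \emph{stays} if its domain is a single wire $e$ and $\lev(\alpha(e))=\lev(j)$.
All other choices, including the empty one, \emph{drop}.
Let $A$ be the $U\times U$ matrix over $\KK[X]$ in which $A_{u,v}$ is the total coefficient of $p_v$ in \eqref{eq:sum}, or in the staying terms of \eqref{eq:product}.
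Since the circuit is acyclic, $A$ is nilpotent, and we can define
\[Q\coloneqq(1-A)^{-1}=1+A+A^2+\cdots.\]
A nonzero entry of $A$ or $Q$ at position $((g,j),(h,i))$ is homogeneous of degree $j-i$, and it satisfies $\lev(i)=\lev(j)$.
So all entries of $Q$ have degree less than $b$.
Solving \eqref{eq:sum} and \eqref{eq:product} for the vector $(p_u)_{u \in U}$, we get
\begin{equation}
 \label{eq:step}
 p_u=\sum_{v=(h,i)}\;\sum_{\alpha}Q_{u,v}R_{v,\alpha}\prod_{e\in\dom\alpha}p_{(h_e,\alpha(e))},
\end{equation}
where $h$ is a product gate, $\lev(v)=\lev(u)$, and $\alpha$ is a dropping choice at $v$.

\begin{definition}
 An \emph{expansion tree} for $u\in U$ has a root labeled by a triple $(u,v,\alpha)$, with $v=(h,i)$ and $\alpha$ as in \eqref{eq:step}.
 For each $e\in\dom\alpha$, an edge labeled $e$ joins the root to an expansion tree for $(h_e,\alpha(e))$.
 The \emph{value} $\val(\tau)$ of such a tree is the product of $Q_{u',v'}R_{v',\alpha'}$ over its nodes, where $(u',v',\alpha')$ is the label of the node.
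\end{definition}

The children of a node are not ordered.
So $\Gamma$ acts on expansion trees through their labels, and the families $Q_{u,v}$, $R_{v,\alpha}$ and $\val(\tau)$ are equivariant.

\begin{lemma}
 \label{la:expansion}
 Every expansion tree has fewer than $2d/b$ nodes.
 There are $(2sd)^{O(d/b)}$ expansion trees, and their orbits have length $t^{O(d/b)}$.
 For all $u\in U$, the polynomial $p_u$ is the sum of the values of the expansion trees for $u$.
\end{lemma}

\begin{proof}
 Let $\alpha$ be a dropping choice at $v=(h,i)$.
 Since $\sum_{e}(\alpha(e)-1)\leq i-1$, we have $\sum_e\lev(\alpha(e))\leq\lev(i)$.
 Moreover, each $\lev(\alpha(e))$ is smaller than $\lev(i)$.
 For a single wire this is the definition of dropping, and for several wires it holds because all levels are positive.
 So the last assertion follows from \eqref{eq:step} by induction on the level.

 The same induction shows that a tree for a pair of level $\lambda$ has at most $2\lambda-1$ nodes.
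 This is clear if the root has no child.
 With one child, there are at most $1+2(\lambda-1)-1$ nodes.
 With $r\geq2$ children, there are at most $1+2\lambda-r$ nodes.
 As $\lambda<d/b$, the first assertion follows.

 Finally, list the nodes of a tree in any order.
 Record for each node the position of its parent, the wire leading to it, and the first two entries of its label.
 This list determines the tree, since the choice at a node can be read off from its children.
 It consists of $O(d/b)$ gates, wires and integers of value at most $2d$, and the map from lists to trees is equivariant.
 This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
 We may discard all variables that do not occur in the circuit, so that $|X|\leq s$ and $\orb(X)\leq t$.
 Let $b\coloneqq\lceil\sqrt d\,\rceil$, and let $\Theta\subseteq\KK$ have $sb+1$ elements.
 By interpolation, there are scalars $\kappa_{r,\theta}$ such that
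 \[P^{(r)}(X)=\sum_{\theta\in\Theta}\kappa_{r,\theta}\,P(\theta X)\]
 for all $r\geq0$ and all polynomials $P$ of degree at most $sb$.
 For $v=(h,i)$, this gives
 \begin{equation}
  \label{eq:interpolate}
  R_{v,\alpha}=\sum_{\theta\in\Theta}\kappa_{i-\|\alpha\|,\theta}\prod_{e\notin\dom\alpha}h_e^{\leq b}(\theta X).
 \end{equation}

 The new circuit has four layers.
 The first one has a product gate for every monomial of degree at most $b$.
 The second one has a sum gate for $f^{\leq b}$, for each $Q_{u,v}$, and for each $g^{\leq b}(\theta X)$.
 These polynomials have degree at most $b$, and we write each of them as a linear combination of monomials.
 This representation is unique, so the wires are invariant under $\Gamma$.

 The third layer has a product gate for every expansion tree $\tau$ for a pair $(f,j)$, together with an assignment of an element of $\Theta$ to each node of $\tau$.
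 A node with label $(u,(h,i),\alpha)$ and element $\theta$ contributes the factors $Q_{u,(h,i)}$ and $h_e^{\leq b}(\theta X)$ for $e\notin\dom\alpha$.
 One more gate copies $f^{\leq b}$.

 The output gate adds up the third layer.
 The coefficient of a tree is the product of the scalars $\kappa_{i-\|\alpha\|,\theta}$ over its nodes, which is invariant under $\Gamma$.
 By Lemma~\ref{la:expansion} and \eqref{eq:interpolate}, the output is $f$.

 There are at most $(s+1)^b$ monomials, with orbits of length at most $t^b$.
 The gates of the third layer have fan-in $O(sd)$.
 So the bounds follow from Lemma~\ref{la:expansion}.
\end{proof}

\section{Reduction to Depth Three and Beyond}
\label{sec:three}

From now on, $\KK$ has characteristic zero.
We prove a version of Theorem~\ref{thm:main} with a free parameter.

\begin{theorem}
 \label{thm:parameter}
 Fix $\Delta\geq3$.
 Let $f$ have degree at most $d$ and a $\Gamma$-symmetric circuit of size $s$ and orbit size $t$.
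 Let $a\in[d]$ and $b\coloneqq\lceil d/a^{\Delta-2}\rceil$.
 Then $f$ has a $\Gamma$-symmetric circuit of depth at most $\Delta$, size $(2sd)^{O(a)}(2|X|)^{O(b)}$ and orbit size $t^{O(a)}\orb(X)^{O(b)}$.
\end{theorem}

For Theorem~\ref{thm:main}, discard unused variables and take $a=\lceil d^{1/(\Delta-1)}\rceil$, so that $b\leq a$.
For the first part of Theorem~\ref{thm:matrix}, take $a=\lceil (d/k)^{1/(\Delta-1)}\rceil$.
Then $b\leq ka\leq2\rho$, and the orbit size is $(n^k)^{O(a)}(n^2)^{O(b)}=n^{O(\rho)}$.

We start by turning the expansion into a step that can be repeated.

\begin{lemma}
 \label{la:binary}
 For every $\Gamma$-symmetric circuit $C$ of size $s$ and orbit size $t$, there is a $\Gamma$-symmetric circuit of size $O(s^3)$ and orbit size at most $t$ that computes all polynomials computed at gates of $C$, and in which all product gates have fan-in two.
\end{lemma}

\begin{proof}
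 For each gate $h$, add gates for $h^2,\dots,h^s$.
 Let $g$ be a product gate of fan-in $m$.
 Add sum gates $P_{g,r}\coloneqq\sum_e g_e^r$ for $r\in[m]$.
 Set $E_{g,0}\coloneqq1$ and compute
 \[E_{g,r}\coloneqq\frac1r\sum_{i=1}^r(-1)^{i-1}E_{g,r-i}P_{g,i}\qquad(r\in[m]).\]
 By Newton's identities, $E_{g,r}$ is the $r$-th elementary symmetric polynomial in the factors of $g$.
 So $g$ can be replaced by $E_{g,m}$.
 Each new gate is indexed by one old gate and at most two integers, and $\Gamma$ acts on the indices.
\end{proof}

\begin{lemma}
 \label{la:level}
 Let $C$ be a $\Gamma$-symmetric circuit of size $s$ and orbit size $t$, and let $d,a\geq1$.
 There are a $\Gamma$-symmetric circuit $C'$ of size $(2sd)^{O(1)}$ and orbit size $t^{O(1)}$, and an invariant set $J$ of its gates, such that
 \begin{enumerate}
  \item every gate in $J$ has degree at most $d/a+2$, and
  \item every gate of $C$ of degree at most $d$ is a polynomial of degree at most $8a$ in the gates from $J$.
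 \end{enumerate}
\end{lemma}

\begin{proof}
 By Lemma~\ref{la:binary}, we may assume that all products in $C$ have fan-in two.
 Apply Section~\ref{sec:four} with $b\coloneqq\lceil d/(2a)\rceil$.
 The set $J$ consists of gates for the polynomials $g^{\leq b}$, $Q_{u,v}$ and $R_{v,\alpha}$.
 Because of the fan-in, they all have degree at most $2b\leq d/a+2$.
 By Lemma~\ref{la:expansion}, each $p_u$ is a sum of products of at most $4d/b\leq8a$ of them.
 This gives both properties.

 It remains to compute these polynomials.
 We first compute all components $g^{(j)}$ with $j\leq d$ in topological order.
 At a sum gate, we take the same linear combination of components.
 At a product gate, we add up one product for each map from its two wires to $[0,d]$ whose values sum to $j$.
 Each $g^{\leq b}$ is a sum of components.
 Each $R_{(g,j),\alpha}$ is a sum of products of components, one for each map from the wires outside $\dom\alpha$ to $[0,b]$ whose values sum to $j-\|\alpha\|$.
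 Each entry of $A$ is a constant or a sum of such polynomials.
 Finally, the equation $Q=1+AQ$ computes the rows of $Q$ in topological order.

 Every gate used here is indexed by a bounded number of gates and wires of $C$ and of integers from $[0,d]$.
 The wiring commutes with the action of $\Gamma$ on these indices.
\end{proof}

The next lemma replaces two levels of multiplication by a single layer of product gates.

\begin{lemma}
 \label{la:merge}
 Let $A,B\geq1$ be integers.
 Let $(y_i)_{i\in I}$ and $(q_j)_{j\in J}$ be equivariant families such that each $q_j$ is a polynomial of degree at most $B$ in the $y_i$.
 Then there are a layer of sum gates computing affine forms in the $y_i$ and a layer of product gates above it, both with $\Gamma$-invariant wiring, such that every polynomial of degree at most $A$ in the $q_j$ is in the span of the product gates.
 The two layers have size $(2AB|J|)^{O(A)}(2|I|)^{O(B)}$ and orbit size at most $\orb(J)^A\orb(I)^B$.
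\end{lemma}

\begin{proof}
 Add a $\Gamma$-fixed index with polynomial $1$ to each of $I$ and $J$.
 It then suffices to span all products of exactly $A$ of the $q_j$.
 By Lemma~\ref{la:average}, there are invariant coefficients with
 \[q_j=\sum_{\bar\imath\in I^B}c_{j,\bar\imath}\;y_{i_1}\cdots y_{i_B}.\]

 We use the polarization identity (compare \cite{Fischer})
 \[B!\,w_1\cdots w_B=\sum_{S\subseteq[B]}(-1)^{B-|S|}\Big(\sum_{r\in S}w_r\Big)^B\]
 with $w_1\coloneqq c_{j,\bar\imath}\,y_{i_1}/B!$ and $w_r\coloneqq y_{i_r}$ for $r\geq2$.
 Write $\ell_{j,\bar\imath,S}\coloneqq\sum_{r\in S}w_r$.
 Let $\Lambda^+$ and $\Lambda^-$ be the sets of pairs $(\bar\imath,S)$ for which $B-|S|$ is even and odd, respectively.
 Then
 \[q_j=\sum_{\lambda\in\Lambda^+}\ell_{j,\lambda}^B-\sum_{\lambda\in\Lambda^-}\ell_{j,\lambda}^B.\]

 Let $m\coloneqq(2|I|)^B$.
 For $\sigma\in\{+,-\}$ and a new variable $z$, the polynomial
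 \[F_j^\sigma(z)\coloneqq\prod_{\lambda\in\Lambda^\sigma}(1+z\,\ell_{j,\lambda})\]
 has degree at most $m$ in $z$.
 The coefficient of $z^B$ in the formal power series $\log F_j^\sigma(z)$ is $\frac{(-1)^{B-1}}{B}\sum_{\lambda\in\Lambda^\sigma}\ell_{j,\lambda}^B$.
 Modulo $z^{B+1}$, this series equals $\sum_{r=1}^B(-1)^{r-1}(F_j^\sigma(z)-1)^r/r$.
 Hence, $q_j$ is a linear combination of the coefficients of $z^B$ in the polynomials $F_j^\sigma(z)^r$ with $\sigma \in \{+,-\}$ and $r\in[B]$.
 It follows that $q_{j_1}\cdots q_{j_A}$ is a linear combination of the coefficients of $z_1^B\cdots z_A^B$ in the polynomials
 \begin{equation}
  \label{eq:generating}
  \prod_{h=1}^A F_{j_h}^{\sigma_h}(z_h)^{r_h}\qquad\big(\bar\sigma\in\{+,-\}^A,\ \bar r\in[B]^A\big).
 \end{equation}

 These polynomials have total degree at most $ABm$ in $z_1,\dots,z_A$.
 The coefficient we need is a linear combination of their values on
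 \[Z\coloneqq\big\{\theta\bar\omega \bigm| \theta\in[0,ABm],\ \bar\omega\in[0,AB]^A\big\}.\]
 Indeed, interpolation in $\theta$ recovers the value at $\bar\omega$ of the homogeneous part of degree $AB$, and this part is determined linearly by its values on the grid $[0,AB]^A$.

 So we create a sum gate $1+\zeta\ell_{j,\lambda}$ for all $j \in J$, $\lambda\in\Lambda^+\cup\Lambda^-$ and $\zeta\in[0,A^2B^2m]$.
 We create a product gate for the value of \eqref{eq:generating} at each point of $Z$, for all $\bar\jmath\in J^A$, $\bar\sigma$ and $\bar r$.
 Its fan-in is at most $ABm$.
 The sets $\Lambda^\pm$ and the coefficients $c_{j,\bar\imath}$ are invariant, and so is the wiring.
 Apart from indices with trivial action, a sum gate is indexed by $J\times I^B$ and a product gate by $J^A$.
 Counting the indices gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parameter}]
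 Let $H\coloneqq\Delta-1$.
 Start with $\CF_0\coloneqq\{f\}$ and apply Lemma~\ref{la:level} a total of $H-1$ times, each time to the circuit and the degree bound produced in the previous step.
 We obtain equivariant families $\CF_1,\dots,\CF_{H-1}$, each with $(2sd)^{O(1)}$ members and orbits of length $t^{O(1)}$.
 For $i\in[H-1]$, each member of $\CF_{i-1}$ is a polynomial of degree at most $8a$ in $\CF_i$.
 Each member of $\CF_{H-1}$ has degree at most $b+2\Delta$ in $\CF_H\coloneqq X$.

 For each $i\in[\lfloor H/2\rfloor]$, apply Lemma~\ref{la:merge} with $\CF_{2i-1}$ as the $q_j$, with $\CF_{2i}$ as the $y_i$, and with $A=8a$.
 Take $B=8a$ if $2i<H$, and $B=b+2\Delta$ if $2i=H$.
 This yields a \emph{block} of two layers whose product gates span all members of $\CF_{2i-2}$.
 If $H$ is odd, add a final layer of product gates for all monomials in $X$ of degree at most $b+2\Delta$.
 These span all members of $\CF_{H-1}$.

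 The sum gates of block $i$ are affine forms in $\CF_{2i}$.
 If $2i=H$, they read the variables.
 Otherwise, Lemma~\ref{la:average} expresses them with invariant coefficients as affine forms in the product gates of block $i+1$, or of the final layer.
 In the same way, $f$ is an invariant linear combination of the product gates of the first block.
 The result is a $\Gamma$-symmetric circuit for $f$ of depth
 \[1+2\lfloor H/2\rfloor+(H\bmod 2)=\Delta.\]

 Since $a,b\leq d$, we have $AB=O(d^2)$ in every block.
 So every block obeys the stated bounds by Lemma~\ref{la:merge}, and the same is true for the final layer.
 Connecting consecutive blocks at most squares the size.
\end{proof}

\section{Lower Bounds on the Orbit Size}
\label{sec:lower}

We now prove the second part of Theorem~\ref{thm:matrix}.

\subsection{Overview}

The hard polynomial distinguishes two matrices that differ by a single parity twist.
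The twist can be moved around a base graph by permuting rows and columns.
A gate with a small orbit is only sensitive to permutations of a few rows and columns, and these can separate the base graph in only a few places.
So, each time we pass from a gate to a predecessor, the region available to the twist shrinks by a bounded factor.
If the depth is small, the region is never used up, and the circuit cannot see the twist.

Let $\Gamma'\coloneqq\Alt_n\times\Alt_n$.
A set $S$ of rows and columns is a \emph{support} of a gate $g$ if the pointwise stabilizer $\Gamma'_{(S)}$ fixes $g$.
We need two standard facts.

\begin{theorem}[{see \cite[Theorem 5.2A]{DM}}]
 \label{thm:index}
 Let $n\geq10$ and $1\leq K\leq n/4$.
 Every subgroup of $\Alt_n$ of index less than $\binom nK$ contains the pointwise stabilizer in $\Alt_n$ of a set of fewer than $K$ points.
\end{theorem}

We apply this to the two factors of $\Gamma'$ separately.
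It shows that, in a matrix-symmetric circuit of orbit size less than $\binom nK$, every gate has a support with fewer than $K$ rows and fewer than $K$ columns.
We call such a support \emph{$K$-small}.

\begin{theorem}[{see, e.g., \cite{HLW}}]
 \label{thm:expander}
 There are constants $D \geq 3$ and $0<\eta\leq1$ such that, for every $\kappa\geq4$, some graph $Y$ with $\kappa$ vertices and maximum degree at most $D$ has at least $\eta|W|$ edges leaving each set $W$ of at most $\kappa/2$ vertices.
\end{theorem}

\subsection{The Hard Polynomial}

Let $Y$ be as in Theorem~\ref{thm:expander}, and let $L\geq1$.
The \emph{base graph} $(V,E)$ consists of copies $Y_1,\dots,Y_L$ of $Y$, where each vertex of $Y_i$ is also joined to its counterpart in $Y_{i+1}$.
Let $F$ be its incidence graph.
So the \emph{nodes} of $F$ are the elements of $V\cup E$, and its edges are the \emph{incidences} $(v,e)$ with $v\in e$.
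\emph{Layer} $i$ consists of the vertices and edges of $Y_i$ and the edges between $Y_i$ and $Y_{i+1}$.
We consider the homomorphism polynomial
\[f\coloneqq\sum_{\varphi\colon V\cup E\to[n]}\;\prod_{(v,e)}x_{\varphi(v)\varphi(e)},\]
where the product ranges over all incidences.
Its degree is $2|E|\leq(D+2)\kappa L$.

Each layer has $O(\kappa)$ nodes, and each incidence lies within one layer or two consecutive layers.
So $f$ can be computed by dynamic programming along the layers.
We use a sum gate for each map from one layer to $[n]$, and a product gate for each map from two consecutive layers to $[n]$.
Row and column permutations act on these maps.
For $n \geq 2$, this is a matrix-symmetric circuit of size $L\cdot n^{O(\kappa)}$.

Next, we define the matrices, following \cite{CFI}.
Let $E(v)$ be the set of edges at $v\in V$.
The \emph{fiber} of $v$ consists of the rows $(v,a,\beta)$, where $a\in\FF_2^{E(v)}$ has even weight and $\beta\in[2]$.
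The fiber of $e\in E$ consists of the columns $(e,c,\beta')$, where $c\in\FF_2$ and $\beta'\in[2]$.
Assume that $n\geq2^{D+2}\kappa L$, and add padding to get exactly $n$ rows and $n$ columns.
For a map $\xi$ from the incidences to $\FF_2$, let $M_\xi$ have entry $1$ in row $(v,a,\beta)$ and column $(e,c,\beta')$ if
\[v\in e\quad\text{and}\quad a_e+c=\xi(v,e).\]
All other entries are $0$.
We write $M_0$ if $\xi$ is zero, and $M_\iota$ if $\xi$ is the indicator of a single incidence $\iota$.

The following argument is due to Roberson \cite{Roberson}.

\begin{lemma}
 \label{la:distinguish}
 For every incidence $\iota$, we have $f(M_0)\neq f(M_\iota)$.
\end{lemma}

\begin{proof}
 The integer $f(M_\xi)$ counts the maps $\varphi$ for which all factors equal $1$.
 Such a map avoids the padding.
 By recording only the fibers, it induces a map $\psi$ that sends $V$ to $V$ and $E$ to $E$, and preserves incidence.
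 Fix $\psi$.
 Apart from the free choice of the last coordinates, the maps inducing $\psi$ correspond to the solutions of the linear system
 \[a^v_{\psi(e)}+c^e=\xi(\psi(v),\psi(e))\qquad\text{for all incidences }(v,e)\]
 in even-weight vectors $a^v \in \FF_2^{E(\psi(v))}$ and bits $c^e$.
 The homogeneous system has at least as many solutions as any other.
 If $\psi$ is the identity, the left-hand sides add up to $0$, so there is no solution for $M_\iota$.
 Hence $f(M_0)>f(M_\iota)$.
\end{proof}

A set $S$ of rows and columns \emph{occupies} a node of $F$ if it meets its fiber.

\begin{lemma}
 \label{la:move}
 Let $\iota=(v,e)$ and $\iota'=(v',e')$ be incidences.
 Suppose that $F$ has a path from $v$ to $v'$ none of whose nodes is occupied by $S$.
 Then some $\pi\in\Gamma'_{(S)}$ preserves all fibers and satisfies $\pi M_{\iota'}=M_\iota$.
\end{lemma}

\begin{proof}
 Changing $\xi$ at two incidences $(w,e_1)$ and $(w,e_2)$ has the same effect as adding the indicator of $\{e_1,e_2\}$ to the vectors in the fiber of $w$.
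 Changing $\xi$ at both incidences of an edge has the same effect as flipping the bits in its fiber.
 Both permutations are even, because they act in the same way for both values of the last coordinate.
 One such change at each node of the path moves the twist from $\iota'$ to $\iota$.
\end{proof}

Let $\varepsilon\coloneqq\eta/(4D)$.
A layer is \emph{light} for $S$ if $S$ occupies fewer than $\varepsilon\kappa$ of its nodes.

\begin{lemma}
 \label{la:core}
 If layer $i$ is light for $S$, then deleting the occupied vertices and edges from $Y_i$ leaves a component with more than $3\kappa/4$ vertices, called its \emph{$S$-core}.
 Within an interval of light layers, any two vertices of $S$-cores are joined by a path of unoccupied nodes in $F$.
\end{lemma}

\begin{proof}
 Remove from $Y_i$ the occupied edges and the edges at occupied vertices.
 These are fewer than $D\varepsilon\kappa=\eta\kappa/4$ edges.
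 If all components had at most $3\kappa/4$ vertices, some union of components would have between $\kappa/4$ and $3\kappa/4$ vertices.
 At least $\eta\kappa/4$ edges of $Y_i$ leave such a set, a contradiction.
 The large component contains no occupied vertex, because those are now isolated.

 The cores of two consecutive light layers are joined by more than $\kappa/2$ edges of the base graph, and fewer than $\varepsilon\kappa$ of them are occupied.
\end{proof}

\subsection{Hiding the Twist}

\begin{lemma}
 \label{la:hide}
 Let $m\geq0$ be an integer such that $L\geq2(m+1)^{\Delta-1}-1$, and let $K\coloneqq\lceil\varepsilon\kappa(m+1)/2\rceil$.
 Suppose that $K\leq n/4$.
 Then every matrix-symmetric circuit of depth at most $\Delta$ for $f$ has orbit size at least $\binom nK$.
\end{lemma}

\begin{proof}
 Consider such a circuit of smaller orbit size.
 Every gate has a $K$-small support.
 It has at most $2(K-1)<\varepsilon\kappa(m+1)$ elements, so all but at most $m$ layers are light for it.
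 Let $L_j\coloneqq2(m+1)^{j-1}-1$.
 Then $L_1=1$ and $L_j=(m+1)L_{j-1}+m$.

 \begin{claim}
  Let $g$ be a non-input gate of depth at most $j$ with a $K$-small support $S$.
  Let $\mathcal I$ be an interval of at least $L_j$ layers that are light for $S$.
  Let $\iota=(v,e)$ be an incidence such that $v$ lies in the $S$-core of a layer in $\mathcal I$.
  Then $g(M_0)=g(M_\iota)$.
 \end{claim}

 \begin{proof}
  We use induction on $j$.
  The group $G\coloneqq\Gamma'_{(S)}$ fixes $g$ and permutes its predecessors.
  Predecessors in the same $G$-orbit are wired to $g$ in the same way.
  So it suffices to show that each such orbit has the same multiset of values on $M_0$ and on $M_\iota$.
  This is trivial for a constant.

  Let $h$ be any other predecessor.
  If $h$ is a variable, let $S_h$ consist of its row and its column.
  Otherwise, let $S_h$ be a $K$-small support of $h$.
  List $S_h\setminus S$ as a tuple $\bar u_0$, and let $\Omega$ be the $G$-orbit of this tuple.
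  For $\bar u=\gamma\bar u_0$ with $\gamma \in G$, set $h[\bar u]\coloneqq\gamma h$.
  This is well defined, because an element of $G$ that fixes $\bar u_0$ fixes $S_h$ pointwise.
  Every gate in the $G$-orbit of $h$ equals $h[\bar u]$ for the same number of tuples $\bar u\in\Omega$.
  Also, $h[\bar u]$ has the support $S[\bar u]\coloneqq\gamma S_h$, which consists of $S\cap S_h$ and the entries of $\bar u$.

  Call two tuples \emph{similar} if corresponding entries lie in the same fiber or both lie in the padding.
  The nodes occupied by $S[\bar u]$ depend only on the similarity class of $\bar u$.
  For each class, we choose an incidence $\iota'=(v',e')$ such that $v'$ lies in the $S$-core of a layer in $\mathcal I$, and
  \begin{equation}
   \label{eq:child}
   h[\bar u](M_0)=h[\bar u](M_{\iota'})\qquad\text{for all $\bar u$ in the class.}
  \end{equation}

  If $h$ is a variable, choose $v'$ such that the row of $h[\bar u]$ is not in the fiber of $v'$.
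  This is possible since a core has more than one vertex.
  The matrices $M_0$ and $M_{\iota'}$ agree on that row, which gives \eqref{eq:child}.
  In particular, this covers $j=1$.

  Otherwise, $j\geq2$ and $h[\bar u]$ has depth at most $j-1$.
  At most $m$ layers of $\mathcal I$ are not light for $S[\bar u]$.
  So $\mathcal I$ has a subinterval of $L_{j-1}$ layers that are light for $S[\bar u]$.
  In any of these layers, the $S$-core and the $S[\bar u]$-core intersect.
  Choose $v'$ in the intersection.
  Then \eqref{eq:child} holds by the induction hypothesis.

  By Lemmas \ref{la:core} and \ref{la:move}, each class now has a fiber-preserving $\pi\in G$ with $\pi M_{\iota'}=M_\iota$.
  It permutes the tuples of the class, and
  \[h[\pi\bar u](M_\iota)=(\pi h[\bar u])(\pi M_{\iota'})=h[\bar u](M_{\iota'})=h[\bar u](M_0).\]
  So the two multisets of values agree on each class, and hence on $\Omega$.
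  Dividing all multiplicities by the same number shows that they agree on the orbit of $h$.
 \end{proof}

 The output gate has the empty support, for which all $L\geq L_\Delta$ layers are light.
 The claim gives $f(M_0)=f(M_\iota)$, contradicting Lemma~\ref{la:distinguish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}, Part 2]
 Let $c$ be a sufficiently large absolute integer constant, and let $k_0\coloneqq4c$.
 Set $\kappa\coloneqq\lfloor k/c\rfloor \geq 4$ and $L\coloneqq\lfloor d/k\rfloor \geq 1$.
 Then $\kappa L\leq d/c$.
 So $f$ has degree at most $d$, the assumption $n\geq2^{D+2}\kappa L$ holds, and the circuit for $f$ has size $L\cdot n^{O(\kappa)}\leq n^k$.

 Define $m \geq 0$ by
 \[m+1\coloneqq\Big\lfloor\Big(\frac{L+1}{2}\Big)^{1/(\Delta-1)}\Big\rfloor\geq\frac14\Big(\frac dk\Big)^{1/(\Delta-1)}.\]
 Then $L\geq2(m+1)^{\Delta-1}-1$ and $m+1\leq L$.
 Hence, the number $K$ from Lemma~\ref{la:hide} satisfies $K\leq\kappa L\leq d/c$, which is at most both $n/4$ and $\sqrt n$.
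 So every matrix-symmetric circuit of depth at most $\Delta$ for $f$ has orbit size at least
 \[\binom nK\geq(n/K)^K\geq n^{K/2}.\]
 Finally, $\kappa\geq k/(2c)$ implies that $K\geq\varepsilon\rho/(16c)$.
 We can take $\delta\coloneqq\varepsilon/(32c)$.
\end{proof}

\section{Conclusion}

We showed that the reductions of algebraic circuits to constant depth preserve symmetry under every permutation group.
For matrix-symmetric circuits in characteristic zero, and in the range $k_0 \leq k\leq d\leq\sqrt n$, the worst-case cost of reducing orbit size $n^k$ and degree $d$ to a fixed depth $\Delta\geq3$ is $n^{\Theta(k(d/k)^{1/(\Delta-1)})}$.

Two questions are not covered by our arguments.
The first one concerns small fields.
The proof of Theorem~\ref{thm:four} needs more than $s\lceil\sqrt d\,\rceil$ field elements to interpolate products of large fan-in, whereas the classical reduction to depth four works over every field.
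Does Theorem~\ref{thm:four} hold over $\FF_2$?

The second one concerns the constants.
Our lower bound is uniform in $\Delta$, but the constant in the exponent of the upper bound grows with $\Delta$.
What is the exact cost when the depth grows slowly with the degree?

\end{document}
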